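\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\Sph}{\mathbb S}
\newcommand{\HH}{\mathit{HH}}
\newcommand{\HC}{\mathit{HC}}
\newcommand{\THH}{\mathit{THH}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\tH}{\widehat H}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cyc}{Cyc}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\colim}{colim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}
\newtheorem{citethm}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
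\newtheorem{definition}[equation]{Definition}
\theoremstyle{definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}
\title[Localization in Hochschild homology]{The sharp form of the localization theorem for Hochschild homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lipshitz and Treumann proved that $\dim \HH_*(M\otimes^L_A M)\geq \dim\HH_*(M)$ for bimodules over a smooth and proper dg algebra $A$ over $\FF_2$, provided that $A$ is $\pi$-formal. For finite-dimensional algebras we turn this theorem into an equivalence, for every exponent and every perfect field. The inequality for $n$-th tensor powers holds over a standard family of triangular matrix algebras built from $A$ if and only if $n$ is a power of the characteristic and $A$ is $\pi$-formal. Without $\pi$-formality, we show that the lower bound given by topological Hochschild homology is optimal. We also extend the localization theorem from bimodules to finite diagrams of bimodules, and show that the inequality can fail by an arbitrary factor for algebras and bimodules defined over $\ZZ$.
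\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
We begin with a theorem of Lipshitz and Treumann and a question about its hypothesis. For a bimodule $M$ over a dg algebra $A$, write
\[
h_n(M)=\dim \HH_*(A,M\otimes^L_A\cdots\otimes^L_A M)\qquad(n\text{ factors}).
\]

\begin{citethm}\label{thm:LT}\cite[Theorem 4]{LT}
Let $A$ be a smooth and proper dg algebra over $\FF_2$ and $M$ a bounded, $\pi$-formal bimodule. Then there is a spectral sequence from $\HH_*(M\otimes^L_AM)$ to $\HH_*(M)$. In particular, $h_2(M)\geq h_1(M)$.
\end{citethm}
(Here, $\pi$-formality is the collapse of an auxiliary spectral sequence, and an algebra is called $\pi$-formal if all of its bimodules are. See Definition~\ref{def:formal}.)

From now on, dg algebras are smooth and proper over a perfect field $k$, and bimodules are dg bimodules with finite-dimensional homology. In characteristic $p$ there is always a Tate spectral sequence starting from the Hochschild homology of the $p$-th tensor power of $M$. Lawson~\cite{Lawson} identified its limit, in parallel with Mathew's treatment~\cite{Mathew} of Kaledin's degeneration theorem. Let $\rho(M)$ be the rank of the topological Hochschild homology $\THH_*(A;M)$ over $\THH_*(k)=k[\sigma]$. Lawson's theorem gives
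\begin{equation}\label{eq:rho}
h_p(M)\geq \rho(M)\qquad\text{and}\qquad h_1(M)\geq\rho(M),
\end{equation}
and $M$ is $\pi$-formal exactly when $h_1(M)=\rho(M)$.

This does not decide when $h_p\geq h_1$. The first page of the spectral sequence is usually far larger than the limit; already for $A=k$ one has $h_p=h_1^p$. So one can ask:

\begin{question}\label{q:main}
For which algebras, and which $n$, does the inequality $h_n\geq h_1$ hold? Can the bound $h_p\geq\rho$ be improved?
\end{question}

We answer a stable form of Question~\ref{q:main} for finite-dimensional algebras. For a finite poset $P$ with incidence algebra $kP$, put
\[
A[P]=A\otimes kP,\qquad\qquad A^+=\begin{pmatrix}A&A\\0&k\end{pmatrix}.
\]
If a finite-dimensional algebra $A$ is $\pi$-formal then so are these algebras (Lemma~\ref{lem:permanence}). So the hypothesis of Theorem~\ref{thm:LT} gives the inequality over all of them at once. Call an algebra \emph{directed} if it is the quotient of the path algebra of a finite quiver without oriented cycles by an admissible ideal.

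\begin{theorem}\label{thm:main}
Let $A\neq 0$ be a finite-dimensional algebra of finite global dimension over a perfect field $k$, and let $n\geq2$. The following are equivalent:
\begin{enumerate}
\item\label{item:ineq} $h_n(M)\geq h_1(M)$ for every finite poset $P$ and every $A^+[P]$-bimodule $M$.
\item\label{item:formal} The field $k$ has characteristic $p>0$, $n$ is a power of $p$, and $A$ is $\pi$-formal.
\end{enumerate}
If $A$ is directed, the same holds with $A[P]$ in place of $A^+[P]$.
\end{theorem}
(The proof is in Section~\ref{sec:fd}.)

The substance of Theorem~\ref{thm:main} is that (\ref{item:ineq}) implies (\ref{item:formal}). This comes from a more precise statement: starting from any bimodule, one can remove all of the excess of $h_p$ over $\rho$.

\begin{theorem}\label{thm:sharp}
Let $A$ be a directed algebra in characteristic $p$, let $M$ be an $A$-bimodule and let $r\geq1$. There are a finite poset $P$ and an $A[P]$-bimodule $M'$ such that $\HH_*(M')\cong\HH_*(M)$, $\rho(M')=\rho(M)$, and
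\[
\rho(M)=h_p(M')\geq h_{p^2}(M')\geq\dots\geq h_{p^r}(M').
\]
\end{theorem}
(The proof is in Section~\ref{sec:minimize}.)

One ingredient works for all dg algebras, and strengthens the conclusion of Theorem~\ref{thm:LT}. Let $X_n(M)$ denote the Hochschild complex of the $n$-th tensor power of $M$.

\begin{theorem}\label{thm:diagram}
Let $A$ be a $\pi$-formal dg algebra in characteristic $p$, and let $\Phi$ be a homotopy coherent diagram of $A$-bimodules indexed by a finite simplicial set. Then there is a spectral sequence
\[
H_*\bigl(\operatorname{hocolim} X_p\circ\Phi\bigr)\Rightarrow \HH_*(\operatorname{hocolim}\Phi).
\]
In particular, for a map $f$ of bimodules,
\[
\dim H_*(\operatorname{Cone}X_p(f))\geq \dim H_*(\operatorname{Cone}X_1(f)).
\]
\end{theorem}
(The proof is in Section~\ref{sec:colimits}. Theorem~\ref{thm:LT} treats the diagram with one vertex.)

Lipshitz and Treumann show that an integral model for $A$ forces half of the obstructions to $\pi$-formality to vanish~\cite[Section 3.6]{LT}. Using Theorem~\ref{thm:sharp}, we show that integral models do not give the inequality, even up to a constant.

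\begin{theorem}\label{thm:integral}
For every prime $p$ and every $\epsilon>0$ there are a smooth $\ZZ$-algebra, free of finite rank over $\ZZ$, and a perfect bimodule over it whose derived reduction $M$ modulo $p$ satisfies $h_p(M)<\epsilon\, h_1(M)$.
\end{theorem}
(The proof is in Section~\ref{sec:integral}.)

Theorem~\ref{thm:integral} should be compared with Petrov's liftable variety with nondegenerate Hodge-to-de Rham spectral sequence~\cite{Petrov}. Our example is detected by the Milnor operation $Q_1$, in keeping with the role of truncated Brown-Peterson spectra in Devalapurkar's degeneration criterion~\cite{Dev}. Theorems~\ref{thm:main} and~\ref{thm:sharp} are modeled on the converses to Smith theory due to Jones~\cite{Jones} and Oliver~\cite{Oliver}. We do not discuss the Heegaard Floer inequalities of~\cite{LT}, which were extended by Large~\cite{Large} using different methods.

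\begin{remark}
Theorem~\ref{thm:main} is about algebras concentrated in degree zero. We do not know whether the inequality forces $\pi$-formality for an arbitrary smooth and proper dg algebra; the grading is used in the connectivity estimate in Lemma~\ref{lem:rank-one}. We also make no claim about the inequality over $A$ alone, without the posets $P$.
\end{remark}

Section~\ref{sec:review} recalls the classical argument that we imitate. Section~\ref{sec:algebra} is the core of the paper. After some background (Sections~\ref{sec:background} and~\ref{sec:formal}), it shows how to form colimits of the complexes $X_n(M)$ (Section~\ref{sec:colimits}), how to attach free cells to them (Section~\ref{sec:cells}), and how to make them as small as possible (Section~\ref{sec:minimize}). Section~\ref{sec:applications} deduces Theorems~\ref{thm:main} and~\ref{thm:integral}.

\section{Review of the converse to Smith theory}\label{sec:review}
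This section is motivation, and is not used later. Let $C_n$ denote the cyclic group of order $n$. Jones proved that Smith's condition on fixed sets is the only one:

\begin{citethm}\cite{Jones}
Every $\FF_p$-acyclic finite complex is the fixed set of an action of $C_p$ on a contractible finite complex.
\end{citethm}

One starts from the desired fixed set and attaches free orbits of cells. This changes neither the fixed set nor the Tate cohomology. Killing the lowest homology group repeatedly moves all of the homology into one degree. The module that remains has the Tate cohomology one started with, and this determines how much of it a last round of cells can remove.

Two things are needed to run this argument for $X_n(M)$:
\begin{enumerate}
\item A way to glue. The functor $X_n$ is not exact, so a cone of bimodules does not produce a cone of complexes. We correct this by spreading the gluing over a finely subdivided cube (Proposition~\ref{prop:colimit}). This is where the posets come from.
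\item A Hurewicz theorem. We can attach a cell along a homology class only if the class is represented by something built from bimodules. We show that such classes span the lowest homology group (Lemma~\ref{lem:rank-one}).
\end{enumerate}

\section{Attaching cells in Hochschild homology}\label{sec:algebra}

\subsection{Background on bimodules}\label{sec:background}
Tensor products, $\Hom$ objects and colimits are derived, and gradings are homological. An undecorated $\otimes$ is over $k$, and $\Sph$ is the sphere spectrum. Let $\cD(A)$ be the stable $\infty$-category of $A$-bimodules. As $A$ is smooth and proper, these are the perfect modules over $A^e=A\otimes A^\op$. A finite-dimensional algebra of finite global dimension is smooth, since $k$ is perfect.

Write $\HC(M)=A\otimes_{A^e}M$ for the Hochschild complex, and put
\[
b(M_1,\dots,M_n)=\HC(M_1\otimes_A\cdots\otimes_AM_n).
\]
The functor $b$ is exact in each variable and invariant under rotation of the variables. So $X_n(M)=b(M,\dots,M)$ is a complex of $kC_n$-modules. For bimodules $M_t\otimes N_t$ over $A\otimes B$, the complex $b$ is $b(M_1,\dots,M_n)\otimes b(N_1,\dots,N_n)$. The index $t$ is always read cyclically.

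A directed algebra has orthogonal idempotents $e_1,\dots,e_s$ with sum $1$, such that $e_iAe_i=k$ and $e_iAe_j=0$ for $i>j$. This property characterizes directed algebras. If $A$ is directed then so is $A[P]$, and $A[P][P']=A[P\times P']$.

\begin{lemma}\label{lem:transfer}
Let $B$ and $U$ be dg algebras, and let $F$ be a perfect left $B$-module with $\End_B(F)^\op\simeq U$. For every $U[P]$-bimodule $M$ there is a $B[P]$-bimodule $M'$ with $h_n(M')=h_n(M)$ for all $n$.
\end{lemma}
\begin{proof}
Put $F^\vee=\Hom_B(F,B)$ and $M'=F\otimes_UM\otimes_UF^\vee$. Since $F^\vee\otimes_BF\simeq U$, cyclic invariance gives $X_n(M')\simeq X_n(M)$.
\end{proof}

\subsection{The Tate spectral sequence and \texorpdfstring{$\pi$}{pi}-formality}\label{sec:formal}
In this section $k$ has characteristic $p$. Let $\THH(A;M)=A\otimes_{A\otimes_\Sph A^\op}M$. By B\"okstedt's theorem, $\THH_*(k)=k[\sigma]$ with $|\sigma|=2$; see~\cite{Bok,HM}. The spectrum $\THH(A;M)$ is a $\THH(k)$-module, and $\THH(A;M)/\sigma\simeq\HC(M)$. Since $\THH_*(A;A^e)=H_*(A)[\sigma]$ and $M$ is perfect, $\THH_*(A;M)$ is finitely generated over $k[\sigma]$. Therefore
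\begin{equation}\label{eq:onto}
h_1(M)\geq\rho(M),\text{ with equality if and only if }\THH_*(A;M)\to\HH_*(M)\text{ is onto.}
\end{equation}

The cyclotomic Frobenius of $k$ gives a ring map $k[\sigma]\to\tH^{-*}(C_p;k)$ to Tate cohomology. It is the Frobenius on $k$, and it sends $\sigma$ to a unit~\cite[Section IV.4]{NS}.

\begin{citethm}\label{thm:Lawson}\cite{Lawson}
The Tate diagonal $\THH(A;M)\to X_p(M)^{tC_p}$ induces an isomorphism
\[
\tH^{-*}(C_p;k)\otimes_{k[\sigma]}\THH_*(A;M)\cong\tH^{-*}(C_p;X_p(M)).
\]
\end{citethm}

When $M$ is a $q$-th tensor power, the Tate diagonal is equivariant for $C_q=C_{pq}/C_p$. This is part of the polygonic structure on topological Hochschild homology with coefficients~\cite{KMN}.

The ring $\tH^*(C_p;k)$ is free over $k[\sigma^{\pm1}]$ on $1$ and a class $\theta$ of degree one. So Theorem~\ref{thm:Lawson} gives
\begin{equation}\label{eq:tate-rank}
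\dim\tH^i(C_p;X_p(M))=\rho(M)\qquad\text{for every }i.
\end{equation}
The periodic resolution of $k$ gives a spectral sequence converging to these groups, with $H_*X_p(M)$ in each column of its first page. Hence $h_p(M)\geq\rho(M)$.

\begin{definition}\label{def:formal}
A bimodule $M$ is \emph{$\pi$-formal} if $\rho(M)=h_1(M)$. The algebra $A$ is \emph{$\pi$-formal} if every $A$-bimodule is.
\end{definition}

For a $\pi$-formal bimodule the limit of the Tate spectral sequence is, in each total degree, a copy of $\bigoplus_j\HH_j(M)$. This is the sense of convergence in Theorems~\ref{thm:LT} and~\ref{thm:diagram}.

Over $\FF_2$, Definition~\ref{def:formal} agrees with that of~\cite{LT}. Indeed, their auxiliary spectral sequence has $\HH_*(M)$ on its third page and converges to the groups~\eqref{eq:tate-rank}, so it collapses there exactly when $\rho(M)=h_1(M)$. By~\cite[Theorem 5]{LT}, $\pi$-formality of $A$ can be tested on one perfect bimodule.

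\begin{lemma}\label{lem:permanence}
If $A$ is $\pi$-formal then so is $A[P]$. If in addition $A$ is concentrated in degree zero, then $A^+$ is $\pi$-formal.
\end{lemma}
\begin{proof}
Let $M$ be an $A[P]$-bimodule, and let $N$ be the $A$-bimodule obtained by taking Hochschild chains over $kP$ only. We have $A[P]=A\otimes_\Sph\Sph[P]$, where $\Sph[P]$ is the incidence algebra over $\Sph$. So the map $\THH(A[P];M)\to\HC(M)$ is the map $\THH(A;N)\to\HC(N)$. The first assertion follows from~\eqref{eq:onto}.

For the second, put $\cS=\THH(A;A^e)$, an $A^e$-module. The map $\THH(A;M)\to\HC(M)$ is obtained by tensoring $M$ over $A^e$ with a map $\varepsilon\colon\cS\to A$. For $M=\Hom_{A^e}(A,A^e)$ it is the map $\Hom_{A^e}(A,\cS)\to\Hom_{A^e}(A,A)$. By~\eqref{eq:onto}, $\varepsilon$ has a section. This gives a natural section $s\colon\HC(M)\to\THH(A;M)$. Since $\pi_*\cS=A[\sigma]$, there is only one element of $\pi_0\cS$ over $1\in A$. So $s$ commutes with the canonical maps from $M$ to its source and target.

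Now let $M$ be an $A^+$-bimodule, with corners $M_{ij}$. The standard resolution of the diagonal of a triangular ring (compare~\cite{Happel}) expresses $\HC(M)$ and $\THH(A^+;M)$ as the pushouts of
\[
\HC(M_{11})\leftarrow M_{21}\to M_{22}
\quad\text{and}\quad
\THH(A;M_{11})\leftarrow\THH(k;M_{21})\to\THH(k;M_{22}).
\]
The arrows come from the maps $M_{11}\leftarrow M_{21}\to M_{22}$ given by the off-diagonal $1\in A^+$. The section $s$ and the canonical maps $M_{2j}\to\THH(k;M_{2j})$ form a map from the first diagram to the second. Its composite with the projection back is an equivalence at each vertex, hence on pushouts. So $\THH_*(A^+;M)\to\HH_*(M)$ is onto.
\end{proof}

\subsection{Colimits}\label{sec:colimits}
In this section $A$ is any dg algebra and $k$ has any characteristic. Call a subset of a poset \emph{closed} if it is closed upwards. Left Kan extension from a closed subset is extension by zero. We order the faces of a cell complex by reverse inclusion, so that closed subsets are subcomplexes.

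Let $Y$ be a finite poset and $K\subset Y\times Y$ a closed subset. Let $k_K$ be the functor on $Y\times Y$ which is constantly $k$ on $K$ and zero elsewhere. Regard left $kY$-modules as functors on $Y$, and let $\Pi_y$ be the projective right module with $\Pi_y\otimes_{kY}L=L(y)$. The $kY$-bimodules
\[
N_y=k_K(-,y)\otimes\Pi_y
\]
are covariant in $y$, and
\begin{equation}\label{eq:kernel}
b(N_{y_1},\dots,N_{y_n})\simeq\bigotimes_t k_K(y_t,y_{t+1}),
\end{equation}
naturally and compatibly with rotation. Let $Y_n\subset Y^n$ be the closed subset on which $(y_t,y_{t+1})\in K$ for all $t$. For $\Phi\colon Y\to\cD(A)$, exactness of $b$ in each variable gives
\begin{equation}\label{eq:loops}
X_n\Bigl(\colim_{y\in Y}\Phi(y)\otimes N_y\Bigr)\simeq\colim_{Y_n}\,b(\Phi(y_1),\dots,\Phi(y_n)).
\end{equation}
We will choose $K$ to be a thin neighborhood of the diagonal.

Let $I$ be a finite set and $d$ a positive integer. For $x,x'\in[0,d]^I$, write $x\sim x'$ if $x$ and $x'$ lie in a common closed unit cube of the integer grid.

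\begin{lemma}\label{lem:cube}
Let $n\leq d$, and let $\lambda_1,\dots,\lambda_n$ be faces of $[0,d]^I$. The space
\[
\{(x_1,\dots,x_n)\in\lambda_1\times\dots\times\lambda_n \mid x_t\sim x_{t+1}\text{ for all }t\}
\]
is contractible if $\bigcap_t\lambda_t\neq\emptyset$, and is empty otherwise.
\end{lemma}
\begin{proof}
Everything is a product over $I$, so we may assume that the cube is $[0,d]$. If both $\{0\}$ and $\{d\}$ occur among the $\lambda_t$, the space is empty, because $|x_s-x_t|\leq n-1<d$. Otherwise assume by symmetry that $\{d\}$ does not occur. The maps $x\mapsto\min(x,a)$ preserve $\sim$ and each $\lambda_t$. Letting $a$ run from $d$ to $0$ contracts the space.
\end{proof}

A simplicial complex with vertex set $I$ is homeomorphic, by radial projection, to its \emph{cubical model}. This is the set of $x\in[0,d]^I$ whose support is a simplex and whose largest coordinate is $d$. It is a union of faces of the cube.

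\begin{proposition}\label{prop:colimit}
Let $I$ be a finite simplicial set, let $\Phi\colon I\to\cD(A)$ be a diagram and let $d\geq1$. There are a finite poset $Y$ and an $A[Y]$-bimodule $M$ with $C_n$-equivariant equivalences
\[
X_n(M)\simeq\colim_I\,X_n\circ\Phi\qquad\text{for all }n\leq d.
\]
\end{proposition}
\begin{proof}
There is a cofinal map from a finite poset to $I$~\cite[Section 4.2.3]{HTT}, so we may assume that $I$ is a poset. Let $\Lambda$ be the poset of nonempty faces of $[0,d]^I$. Let $Q\subset\Lambda$ be the closed subset given by the cubical model of the order complex of $I$. Send a face in $Q$ to the least $i\in I$ whose coordinate is not identically zero on it. This map $Q\to I$ preserves order. The preimage of $I_{\geq i}$ is the cubical model of the order complex of $I_{\geq i}$, which is contractible. So the map is cofinal~\cite[Theorem 4.1.3.1]{HTT}. Pull $\Phi$ back to $Q$ and extend it by zero to $\Lambda$. Since $X_n(0)=0$, neither step changes $\colim X_n\circ\Phi$. So we may assume that $\Phi$ is defined on $\Lambda$.

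Let $Y$ be the poset of cells of the unit subdivision of $[0,d]^I$. Let $c\colon Y\to\Lambda$ send a cell to the smallest face containing it. The preimage of $\Lambda_{\geq\lambda}$ is a subdivision of $\lambda$, so $c$ is cofinal. Let $K$ consist of the pairs of cells lying in a common unit cube, and put
\[
M=\colim_{y\in Y}\Phi(c(y))\otimes N_y.
\]
Since $K$ contains the diagonal, $X_n(\Phi(c(y))\otimes N_y)\simeq X_n(\Phi(c(y)))$. So there is a canonical equivariant map
\[
\colim_\Lambda X_n\circ\Phi\simeq\colim_YX_n\circ\Phi\circ c\longrightarrow X_n(M).
\]
Under~\eqref{eq:loops}, it is induced by the diagonal $Y\to Y_n$.

We claim that for $n\leq d$ and every functor $\Psi$ from $\Lambda^n$ to complexes, the diagonal induces an equivalence between the colimits of $\Psi\circ c^n$ over $Y$ and over $Y_n$. It suffices to treat the functor which is $k$ on the tuples $\geq(\lambda_1,\dots,\lambda_n)$ and zero elsewhere, as these generate under colimits and shifts. For this functor the two colimits are the chains on $\bigcap\lambda_t$ and on the space in Lemma~\ref{lem:cube}. The spaces are both empty or both contractible. This proves the claim, and we apply it to $\Psi=b\circ\Phi^n$.
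\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diagram}]
Take $M$ as in Proposition~\ref{prop:colimit}, with $d=p$. By Lemma~\ref{lem:permanence} it is $\pi$-formal, so its Tate spectral sequence converges to $\HH_*(M)$. As $X_1$ is exact, $\HH_*(M)=\HH_*(\colim\Phi)$. For the last assertion, let $\Phi$ be the span formed by $f$ and the map from its source to $0$.
\end{proof}

\subsection{Free cells}\label{sec:cells}
Fix $n\geq2$. Write $M_1\boxtimes\dots\boxtimes M_n$ for the tensor product over $\Sph$ of $n$ bimodules, regarded as a module over $(A^e)^{\otimes_\Sph n}$. Let $\cE$ be the smallest full stable subcategory of such modules containing all of these external products. We do not add retracts. The category of all such modules is the $n$-th tensor power of $\mathrm{Ind}\,\cD(A)$ among presentable $\infty$-categories~\cite[Section 4.8]{HA}. So functors on $\cD(A)^n$ which are exact in each variable, and maps between them, extend to $\cE$. In particular $b$ does.

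We tensor over $\Sph$ because Proposition~\ref{prop:colimit} provides ordinary colimits, and these suffice to build $\cE$:

\begin{lemma}\label{lem:present}
Let $M^{\boxtimes n}\to W$ be a map in $\cE$. There are a finite simplicial set $Z$, a vertex $z_0$ and a diagram $F=(F_1,\dots,F_n)\colon Z\to\cD(A)^n$ with $F(z_0)=(M,\dots,M)$, such that the given map is equivalent to the canonical map
\[
M^{\boxtimes n}\to\colim_ZF_1\boxtimes\dots\boxtimes F_n.
\]
\end{lemma}
\begin{proof}
Call a presheaf of spaces on $\cD(A)^n$ \emph{finite} if it is the colimit of the representables along a map $Z\to\cD(A)^n$, with $Z$ a finite simplicial set. The corresponding right fibration is obtained from $Z$ by filling horns, so it is a filtered union of finite right anodyne extensions of $Z$. Hence a map from one finite presheaf to another is represented by a map of finite simplicial sets over $\cD(A)^n$, after enlarging the model of the target. Double mapping cylinders then show that finite presheaves are closed under finite colimits.

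Let $\cL$ be the colimit-preserving extension of $\boxtimes$ to presheaves. By the construction of the tensor product~\cite[Section 4.8.1]{HA}, $\cL$ is the localization which forces zero objects and pushouts to be preserved in each variable. So it is the localization at a set of maps between finite presheaves.

Let $G$ be finite, and consider the $\cL$-equivalences $G\to G'$ with $G'$ finite. They form an $\infty$-category with finite colimits, which is therefore filtered. By compactness and closure under pushouts, $\colim G'$ has the extension property for all $\cL$-equivalences of finite presheaves. This class is closed under codiagonals, so $\colim G'$ is local. Consequently, for $G_0$ finite, each map $\cL G_0\to\cL G$ lifts to a map $G_0\to G'$ for some $G'$.

It follows that the objects $\cL G$, with $G$ finite, are closed under finite colimits. They include all shifts of external products, hence all of $\cE$. Write $W=\cL G$, and apply the last paragraph with $G_0$ represented by $(M,\dots,M)$. The resulting map $G_0\to G'$ is a vertex of a finite model of $G'$.
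\end{proof}

The next lemma is our Hurewicz theorem. Its proof uses mutations of exceptional collections~\cite{Bondal} to pass from simple objects to projective ones, as in the correspondence between simple-minded collections and silting objects~\cite{KY}.

\begin{lemma}\label{lem:rank-one}
Let $A$ be directed, let $W\in\cE$, and suppose that $H_i(bW)=0$ for $i<m$. Then $H_m(bW)$ is spanned by classes $x$ for which there is a map $W\to W'$ in $\cE$ inducing a cofiber sequence
\[
\Sigma^mk\xrightarrow{\ x\ }bW\longrightarrow bW'.
\]
\end{lemma}
\begin{proof}
The category $\cE$ is linear over the connective ring spectrum $R=k^{\otimes_\Sph n}$. We have
\[
\Hom(M_1\boxtimes\dots\boxtimes M_n,N_1\boxtimes\dots\boxtimes N_n)\simeq\Hom(M_1,N_1)\otimes_\Sph\dots\otimes_\Sph\Hom(M_n,N_n),
\]
a finite sum of shifts of $R$. Say that an object is \emph{built from} some others if it is a finite iterated extension of them. Then all mapping spectra in $\cE$ are built from shifts of $R$. Write $(-)^\vee$ for the $R$-linear dual.

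\emph{Step 1: a filtration of $b$.} Let $S_i$ be the simple left module at $e_i$, and let $D_{ij}=S_i\otimes(Ae_j)^*$, where $*$ is the $k$-linear dual. Then $\Hom(M,D_{ij})$ is dual to $S_i^*\otimes_AMe_j$. For a sequence $\alpha=(i_1,\dots,i_n)$, put
\[
D_\alpha=D_{i_1i_2}\boxtimes D_{i_2i_3}\boxtimes\dots\boxtimes D_{i_ni_1}.
\]
The ideals $\bigoplus_{j\geq i}Ae_j$ filter the diagonal bimodule, with quotients $Ae_i\otimes S_i^*$. Insert the diagonal before each $M_t$ in $b(M_1,\dots,M_n)$. This gives a natural finite filtration with quotients $\bigotimes_tS_{i_t}^*\otimes_AM_te_{i_{t+1}}$. So for every $W\in\cE$,
\begin{equation}\label{eq:filtration}
bW\text{ is built from the complexes }k\otimes_R\Hom(W,D_\alpha)^\vee,\text{ one for each }\alpha.
\end{equation}

We have $\Hom(D_{ij},D_{i'j'})\simeq\Hom_A(S_i,S_{i'})\otimes e_{j'}Ae_j$. Since $A$ is directed, the first factor is $k$ if $i=i'$. It lies in negative degrees if $i\neq i'$. Let $\prec$ be the opposite of the lexicographic order on sequences. We conclude:
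\begin{itemize}
\item $\End(D_\alpha)=R$, and $\Hom(D_\alpha,D_\beta)=0$ for $\beta\prec\alpha$.
\item For $\alpha\prec\beta$, $\Hom(D_\alpha,D_\beta)$ is built from the $\Sigma^{-l}R$ with $l\geq1$.
\end{itemize}

\emph{Step 2: objects of rank one.} Define
\[
\mu_\beta W=\fib\bigl(W\to\Hom(W,D_\beta)^\vee\otimes_RD_\beta\bigr).
\]
Then $\Hom(\mu_\beta W,D_\beta)=0$, while $\Hom(\mu_\beta W,D_\gamma)\simeq\Hom(W,D_\gamma)$ for $\gamma\prec\beta$. Let $L_\alpha$ be the result of applying to $D_\alpha$ all the $\mu_\beta$ with $\beta\succ\alpha$, in increasing order. Then $\Hom(L_\alpha,D_\beta)$ is $R$ if $\beta=\alpha$ and is zero otherwise. By~\eqref{eq:filtration}, $bL_\alpha\simeq k$.

We claim that $L_\alpha$ is built from one copy of $D_\alpha$ and objects $\Sigma^lD_\beta$ with $l\geq0$ and $\beta\succ\alpha$. Suppose that the object $L$ reached just before applying $\mu_\beta$ is built in this way from indices preceding $\beta$. Then $\Hom(L,D_\beta)^\vee$ is built from the $\Sigma^lR$ with $l\geq1$. So $\mu_\beta L$ is built from $L$ and the $\Sigma^{l-1}D_\beta$ with $l\geq1$, and the claim follows by induction.

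The claim has two consequences. The $L_\alpha$ generate the same stable subcategory $\cE_0$ as the $D_\alpha$. Also, each $\Hom(L_\alpha,L_\beta)$ is built from the $\Sigma^lR$ with $l\geq0$, so it is connective.

\emph{Step 3: cell structures.} We may replace $W$ by the target of any map out of $W$ which $b$ sends to an equivalence. Applying all of the $\mu_\beta$ in increasing order gives a map $W_0\to W$ with cofiber in $\cE_0$, and $bW_0=0$ by~\eqref{eq:filtration}. So we may assume that $W\in\cE_0$.

Then $W$ is built from objects $\Sigma^aL_\alpha$, which we call $a$-cells. By connectivity, every map $\Sigma^{a-1}L_\alpha\to\Sigma^{a'}L_\beta$ with $a\leq a'$ is null. So the cells can be attached in order of dimension, all cells of one dimension at once. Applying $b$, we find that $H_*(bW)$ is the homology of a complex with one basis vector in degree $a$ for each $a$-cell.

Suppose that the lowest cells have dimension $a<m$. The differential into degree $a$ is onto, so some set of $(a+1)$-cells maps to a basis. These cells and the $a$-cells form an object $W_1\to W$ with $bW_1=0$. Its cofiber has no cells of dimension $\leq a$. Repeating this, we may assume that $W$ has no cells of dimension less than $m$. Now each $m$-cell is a map $\Sigma^mL_\alpha\to W$, and the classes of these maps span $H_m(bW)$. Take $W'$ to be the cofiber of such a map.
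\end{proof}

\begin{proposition}\label{prop:attach}
Let $A$ be directed, let $M$ be an $A$-bimodule, and suppose that $H_iX_n(M)=0$ for $i<m$. Then $H_mX_n(M)$ is spanned by classes $x$ with the following property. There are a finite poset $P$ and an $A[P]$-bimodule $M'$ such that, equivariantly,
\[
X_l(M')\simeq X_l(M)\ \text{ for }l<n,\qquad X_n(M')\simeq\operatorname{Cone}\bigl(\Sigma^mkC_n\xrightarrow{\ x\ }X_n(M)\bigr).
\]
\end{proposition}
\begin{proof}
Let $x$ and $M^{\boxtimes n}\to W'$ be as in Lemma~\ref{lem:rank-one}. Present this map by $(Z,z_0,F)$ as in Lemma~\ref{lem:present}.

Let $Y$ be the poset obtained from the discrete set $\ZZ/n$ by adding a greatest element $\infty$. Let $K\subset Y\times Y$ consist of the pairs $(t,t+1)$ and all pairs involving $\infty$. Using the bimodules $N_y$ of Section~\ref{sec:colimits}, define
\[
\Cyc\colon\cD(A)^n\to\cD(A[Y]),\qquad\Cyc(M_1,\dots,M_n)=\bigoplus_tM_t\otimes N_t.
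\]
By~\eqref{eq:kernel}, $X_l\circ\Cyc=0$ for $l<n$, and $X_n\circ\Cyc\simeq kC_n\otimes b$. Also $X_l(M\otimes N_\infty)\simeq X_l(M)$ for all $l$. The maps $N_t\to N_\infty$ give a map $\Cyc(M,\dots,M)\to M\otimes N_\infty$. On $X_n$ it induces the action map $kC_n\otimes X_n(M)\to X_n(M)$.

Extend the diagram $\Cyc\circ F$ by attaching this map as a new edge out of $z_0$. Let $M'$ be the bimodule which Proposition~\ref{prop:colimit} associates to the extended diagram, with $d=n$. Then $X_l(M')\simeq X_l(M)$ for $l<n$, and $X_n(M')$ is the pushout of
\[
kC_n\otimes bW'\longleftarrow kC_n\otimes X_n(M)\longrightarrow X_n(M).
\]
Since $bW'$ is the cone of $x$, this pushout is the cone in the statement.
\end{proof}

We call such classes $x$ \emph{attachable}. Attaching a cell along $x$ divides $H_m$ by the submodule generated by $x$. It extends $H_{m+1}$ by the annihilator of $x$ in $kC_n$. It changes no other homology group, and no Tate cohomology group. Since $A[P]$ is again directed, the operation can be repeated.

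\subsection{The optimal bound}\label{sec:minimize}
Let $k$ have characteristic $p$, and let $n=pq$ be a power of $p$. Write $kC_n=k[y]/(y^n)$, where $1+y$ generates $C_n$. The subgroup $C_p$ is generated by $1+y^q$. Every finite-dimensional module is a sum of blocks $J_l=k[y]/(y^l)$ with $1\leq l\leq n$, and
\[
\tH^0(C_p;J_l)=\ker(y^q)/\operatorname{im}(y^{n-q}),\qquad
\tH^1(C_p;J_l)=\ker(y^{n-q})/\operatorname{im}(y^q).
\]
These groups have dimension $l$ if $l\leq q$, and dimension $n-l$ if $l\geq n-q$. The remaining blocks do not occur for us:

\begin{lemma}\label{lem:blocks}
Suppose that the homology of $X_n(M)$ is a module $V$ in a single degree. Then $V$ has no summand $J_l$ with $q<l<n-q$.
\end{lemma}
\begin{proof}
The range is empty if $p=2$, so let $p$ be odd. Apply Theorem~\ref{thm:Lawson} to the $q$-th tensor power of $M$. It shows that $\tH^*(C_p;V)\cong F\otimes k[\theta]/(\theta^2)$, where $F$ is a subspace preserved by $C_n$. So $\tH^*(C_p;V)/y$ is free over $k[\theta]/(\theta^2)$, and the same holds for every summand of $V$.

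Let $q<l<n-q$. Multiplication by $\theta$ from $\tH^0$ to $\tH^1$ is induced by the inclusion $\ker(y^q)\subset\ker(y^{n-q})$. For $J_l$ this is the map $y^{l-q}J_l\to J_l/y^qJ_l$, whose image is divisible by $y$. The same applies to $J_{n-l}$. The sequence $0\to J_l\to J_n\to J_{n-l}\to0$ then gives the same conclusion for $\theta\colon\tH^1(C_p;J_l)\to\tH^2(C_p;J_l)$. By periodicity, $\theta$ acts as zero on the nonzero module $\tH^*(C_p;J_l)/y$. So this module is not free.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We first show that attaching cells to $X_n$ produces a bimodule $M'$ with
\begin{equation}\label{eq:goal}
h_n(M')=\dim\tH^0(C_p;X_n(M)).
\end{equation}
As long as $X_n$ has homology in more than one degree, attach a cell along a nonzero attachable class of lowest degree. This lowers the dimension of the lowest group, and does not raise the highest degree in which there is homology. So after finitely many steps the homology is a module $V$ in a single degree $m$. The right side of~\eqref{eq:goal} equals $\dim\tH^0(C_p;V)$, because the dimensions~\eqref{eq:tate-rank} do not depend on the degree.

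Suppose that the largest block of $H_m$ has size $l>q$. By Lemma~\ref{lem:blocks}, $l\geq n-q$. The attachable classes span, so one of them satisfies $y^{l-1}x\neq0$. It generates a copy of $J_l$. This is a summand, since $J_l$ is injective over $k[y]/(y^l)$. Attaching a cell along $x$ removes this block from $H_m$ and adds $n-l$ to $\dim H_{m+1}$. Repeat until all blocks of $H_m$ have size at most $q$. Each block $J_l$ of $V$ now contributes $l$ to the total dimension if $l\leq q$, and $n-l$ otherwise. The total is $\dim\tH^0(C_p;V)$, which proves~\eqref{eq:goal}.

Carry this out for $n=p,p^2,\dots,p^r$ in turn. The stage $n$ does not change $X_l$ for $l<n$. So $\HH_*(M)$ is never changed, and by~\eqref{eq:tate-rank} neither is $\rho$. For $n=p$, the right side of~\eqref{eq:goal} is $\rho(M)$. For larger $n$ it is the value of $\rho$ on the $(n/p)$-th tensor power of the current bimodule. By~\eqref{eq:onto}, this is at most $h_{n/p}$.
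\end{proof}

\section{Applications to the rank inequality}\label{sec:applications}
Theorem~\ref{thm:sharp} handles directed algebras and powers of the characteristic. Section~\ref{sec:exponents} treats the other exponents, and Section~\ref{sec:fd} the other finite-dimensional algebras. Section~\ref{sec:integral} constructs a directed algebra over $\ZZ$ whose reduction is not $\pi$-formal.

\subsection{Other exponents}\label{sec:exponents}
\begin{proposition}\label{prop:exponents}
Suppose that $n$ has a prime factor $\ell$ which is invertible in $k$. Then some incidence algebra $kY$ has a bimodule with $h_1=3$ and $h_n=1$.
\end{proposition}
\begin{proof}
Let $C_\ell$ rotate the Riemann sphere. The map $z\mapsto z/(1+z^\ell)$ is equivariant, has degree $\ell$, and sends both fixed points to $0$. Its mapping cone has the $k$-homology of a point. The fixed set of the cone is the disjoint union of a circle and a point. Choose a finite simplicial $C_\ell$-complex of this equivariant homotopy type, and let $Q\subset[0,n]^I$ be its cubical model. A generator $g$ acts by permuting coordinates.

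Let $Y$ be the poset of cells of the unit subdivision of $Q$. Let $K$ consist of the pairs $(y,y')$ such that $gy$ and $y'$ lie in a common unit cube, and put $M=\colim_YN_y$. By~\eqref{eq:loops}, $X_l(M)$ is the complex of chains on
\[
Q_l=\{(x_1,\dots,x_l)\in Q^l\mid gx_t\sim x_{t+1}\text{ for all }t\}.
\]
As $\ell$ divides $n$, the substitution $x_t\mapsto g^{-t}x_t$ removes $g$ from the definition of $Q_n$. Cover $Q^n$ by products of faces of $[0,n]^I$. By Lemma~\ref{lem:cube} and Mayer-Vietoris, the diagonal $Q\to Q_n$ is then a homology equivalence. So $h_n(M)=1$.

For a face $\lambda\subset Q$, the spaces $Q^{C_\ell}\cap\lambda$ and $Q_1\cap\lambda$ are products over the orbits of $g$ in $I$. Apply the one-dimensional case of Lemma~\ref{lem:cube} to each orbit. It shows that the two spaces are both empty or both contractible. So $Q^{C_\ell}\to Q_1$ is a homology equivalence, and $h_1(M)=3$.
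\end{proof}

\subsection{Finite-dimensional algebras}\label{sec:fd}
Let $A$ be as in Theorem~\ref{thm:main}. Let $U_m\subset\Mat_m(A)$ be the algebra of upper triangular matrices whose diagonal entries lie in $k$. It is directed.

\begin{lemma}\label{lem:unravel}
If $k$ has positive characteristic and $U_m$ is $\pi$-formal for every $m$, then $A$ is $\pi$-formal.
\end{lemma}
\begin{proof}
Let $M$ be an $A$-bimodule. The inclusion $U_m\subset\Mat_m(A)$ and Morita invariance give a map
\begin{equation}\label{eq:unravel}
\HH_*(U_m,\Mat_m(M))\to\HH_*(A,M),
\end{equation}
and a compatible map on $\THH_*$. By~\eqref{eq:onto}, it suffices to show that~\eqref{eq:unravel} is onto for large $m$.

Let $V_q=M\otimes A^{\otimes q}$ be the cyclic bar construction. Compute the left side with the normalized Hochschild complex relative to the diagonal subalgebra $k^m$. Then~\eqref{eq:unravel} is induced by the maps
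\[
\bigoplus_{1\leq i_0<\dots<i_q\leq m}V_q\longrightarrow V_q
\]
which forget the indices. For $m=\infty$ this is a form of Segal's unraveling~\cite{Segal}, and it is a quasi-isomorphism for every simplicial complex of vector spaces $V$. Indeed, both sides are exact in $V$ and preserve sums, so it suffices to take $V=k[\Delta^j]$. The left side is then the complex of chains on the poset of pairs $(i,a)$, with $i\geq1$ and $0\leq a\leq j$, in which $(i,a)<(i',a')$ if $i<i'$ and $a\leq a'$. Every finite subset has an upper bound, so this poset is contractible.

Since $\HH_*(A,M)$ is finite-dimensional, surjectivity holds for some finite $m$.
\end{proof}

\begin{lemma}\label{lem:embed}
For each $m$ there are a finite poset $P$ and a perfect $A^+[P]$-module $F$ with $\End(F)^\op\simeq U_m$.
\end{lemma}
\begin{proof}
Consider the poset with elements $a_i,w_i,w_i'$ for $1\leq i\leq m$, generated by $w_i<a_i$ and $w_i<w'_i$, together with $a_i<a_{i+1}$ and $w_i'<a_{i+1}$ for $i<m$. Let $P$ be its opposite. Thus the indecomposable projective $kP$-modules have $\Hom([x],[x'])=k$ if $x\leq x'$ in the first poset, and $0$ otherwise. Put $G_i=[a_i]$ and $V_i=\fib([w_i]\to[w_i'])$. Then $\Hom(V_i,V_j)$ and $\Hom(V_i,G_j)$ are $k$ for $i=j$ and zero otherwise. The composite $V_i\to[w_i]\to G_i$ is a generator.

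A module over $A^+[P]$ consists of an $A[P]$-module $G$, a $kP$-module $V$ and a map $A\otimes V\to G$. Let $F_i$ be given by $A\otimes V_i\to A\otimes G_i$. Then $\Hom(F_i,F_j)$ is the homotopy pullback of
\[
A\otimes\Hom(G_i,G_j)\longrightarrow A\otimes\Hom(V_i,G_j)\longleftarrow\Hom(V_i,V_j).
\]
This is $A$ for $i<j$, $k$ for $i=j$, and zero for $i>j$. So the endomorphisms of $F=\bigoplus F_i$ lie in degree zero and embed in those of $\bigoplus A\otimes G_i$. The image is $U_m$, acting on the right.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (\ref{item:formal}). By Lemma~\ref{lem:permanence}, $A[P]$ and $A^+[P]$ are $\pi$-formal. Applying~\eqref{eq:rho} to the tensor powers of $M$ gives $h_1(M)\leq h_p(M)\leq h_{p^2}(M)\leq\cdots$.

Suppose that (\ref{item:formal}) fails. If $n$ is not a power of the characteristic, Proposition~\ref{prop:exponents} gives a bimodule with $h_n<h_1$ over $kY=U_1[Y]$. Otherwise $A$ is not $\pi$-formal, and by Lemma~\ref{lem:unravel} some $U_m$ has a bimodule with $\rho<h_1$. Theorem~\ref{thm:sharp} then gives a bimodule with $h_n<h_1$ over some $U_m[Y]$. In both cases Lemmas~\ref{lem:embed} and~\ref{lem:transfer} move the example to $A^+[P\times Y]$.

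Finally, let $A$ be directed. In the first case, apply Lemma~\ref{lem:transfer} with $F=Ae_1$. In the second, apply Theorem~\ref{thm:sharp} to $A$ itself.
\end{proof}

\subsection{Integral models}\label{sec:integral}
In this section $k=\FF_p$. Let $\THH^*(A)$ be the graded ring of endomorphisms of $A$ as a module over $A\otimes_\Sph A^\op$. It is the graded dual of $\THH_*(A;A^*)$, so $\sigma$ acts on it. Let $\gamma_i\in\THH^{2i}(k)$ be dual to $\sigma^i$. For a local system $E$ of complexes on a space $Y$, put
\[
\kappa_i(E)=\gamma_i\otimes_k\id_E\in\Ext^{2i}(E,E).
\]
These classes commute with maps of local systems and with pullback. Call an element of $\Ext^*(E,E)$ \emph{scalar} if it lies in $H^*(Y;k)\cdot\id_E$.

\begin{lemma}\label{lem:scalar}
Let $Y$ be a finite connected simplicial complex with face poset $P$. Let $E$ be a finite-dimensional representation of $\pi_1Y$, regarded as a $kP$-module. If the directed algebra
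\[
A=\begin{pmatrix}kP&E\\0&k\end{pmatrix}
\]
is $\pi$-formal, then every $\kappa_j(E)$ is scalar.
\end{lemma}
\begin{proof}
Let $j\geq1$. By~\eqref{eq:onto}, $\sigma$ is injective on $\THH_*(A;A^*)$, hence surjective on $\THH^*(A)$. Choose $x$ with $\sigma^jx=1$. Restriction to a corner $eAe$ commutes with $\sigma$, so $x$ restricts to $\gamma_j$ at each of the idempotents $e_i$.

Since $kP=k\otimes_\Sph\Sph[P]$ and $\Sph[P]$ is smooth, $\THH^*(kP)=\HH^*(kP)\otimes\THH^*(k)$. Also $\HH^*(kP)=H^*(Y;k)$, acting on local systems by scalars~\cite{GS}. So the restriction of $x$ to $kP$ has the form $\gamma_j+\sum_{i<j}c_i\gamma_i$, with $c_i\in H^{2j-2i}(Y;k)$.

On the corner $E$, the endomorphism $x$ agrees both with $x|_{kP}\otimes_{kP}\id_E$ and with $\id_E\otimes_k\gamma_j$. The latter is null as a map of left $kP$-modules, since $\gamma_j\colon k\to\Sigma^{2j}k$ is null as a map of left $k$-modules. Local systems form a full subcategory of the derived category of $kP$. Hence
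\[
\kappa_j(E)+\sum_{i<j}c_i\,\kappa_i(E)=0,
\]
and the lemma follows by induction from $\kappa_0(E)=\id_E$.
\end{proof}

\begin{lemma}\label{lem:milnor}
Let $u\in H^a(Y;k)$, and form the cofiber sequence of local systems
\[
\Sigma^{-a}k\xrightarrow{\ u\ }k\xrightarrow{\ \iota\ }C\xrightarrow{\ \delta\ }\Sigma^{1-a}k.
\]
If $a>2p$ and $Q_1u$ is not a multiple of $u$, then $\kappa_p(C)$ is not scalar.
\end{lemma}
\begin{proof}
Let $\Theta$ be the fiber of the map $\gamma_p\colon k\to\Sigma^{2p}k$ of $k\otimes_\Sph k$-modules. For any $E$, the class $\kappa_p(E)$ is, up to sign, the connecting map of
\[
\Sigma^{2p-1}E\to\Theta\otimes_kE\to E.
\]
As a left module, $\Theta=k\oplus\Sigma^{2p-1}k$. In this splitting $\Theta\otimes_ku$ is a triangular matrix, with diagonal entries $\pm u$ and one further entry $Du$. Here $D$ is the stable operation obtained by composing the right-linear unit $k\to\Theta$ with the left-linear projection $\Theta\to\Sigma^{2p-1}k$. Taking cofibers gives $\kappa_p(C)=\pm\,\iota\circ Du\circ\delta$.

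Since $\Theta\otimes_k-$ respects composition, $D$ is a derivation of cup products. So it is a primitive element of degree $2p-1$ in the Steenrod algebra, that is, a multiple of $Q_1$. It vanishes only if the bimodule map $k\otimes_\Sph k\to\Theta$ lifting multiplication vanishes on $\pi_{2p-1}$. On this group the map is, up to sign, the suspension $\pi_{2p-1}(k\otimes_\Sph k)\to\THH_{2p}(k)$ followed by $\gamma_p$. In B\"okstedt's calculation, the suspension of $\tau_1$ (of $\xi_2$, if $p=2$) generates $\THH_{2p}(k)$; see~\cite{Bok} and~\cite[Section 5]{HM}. So $D$ is a nonzero multiple of $Q_1$.

Suppose that $\kappa_p(C)=c\cdot\id_C$. Precomposing with $\iota$ gives $\iota c=0$. So $c$ is a multiple of $u$, and $c=0$ because $a>2p$. Thus $\iota\circ Q_1u\circ\delta=0$, and so $\iota\circ Q_1u=\phi\circ u$ for some $\phi\in H^{2p-1}(Y;C)$. As $\delta\phi$ lies in $H^{2p-a}(Y;k)=0$, we have $\phi=\iota c'$ for some $c'$. Then $\iota$ kills $Q_1u-c'u$, so $Q_1u$ is a multiple of $u$.
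\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:integral}]
Let $G=(\ZZ/p)^5$. Let $x_1,\dots,x_5$ be the standard basis of $H^1(G;k)$, and let $y_i=Q_0x_i$ be their Bocksteins. Following Atiyah and Hirzebruch~\cite{AH}, consider $v=Q_0(x_1x_2x_3)$. The formulas $Q_1x_i=y_i^p$ and $Q_1y_i=0$ show that $Q_1v\neq0$. Put
\[
u=y_1^pv+y_4^{p+2}\in H^{2p+4}(G;k).
\]
Then $Q_1u=y_1^pQ_1v\neq0$. Suppose that $Q_1u=cu$, so that $|c|=2p-1$. Grade $H^*(G;k)$ by the degree in the fourth factor. The term $cy_4^{p+2}$ lies in degrees at least $2p+4$, while $Q_1u$ and $cy_1^pv$ lie in degrees at most $2p-1$. So $cy_4^{p+2}=0$ and $c=0$, a contradiction. By Lemma~\ref{lem:milnor}, the cone $C$ of $u$ on $BG$ has $\kappa_p(C)$ not scalar.

We next replace $C$ by a representation. The class $u$ is integral, so $C$ is the reduction of a complex of $\ZZ G$-modules with finitely generated homology. Let $E_\ZZ$ be a high syzygy in a resolution of this complex by finitely generated free modules. It is a $\ZZ G$-lattice. Its reduction $E$ is isomorphic to a shift of $C$ modulo perfect complexes of $kG$-modules.

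As $u$ does not involve the fifth factor, $y_5$ acts injectively on $\Ext^*_G(C,C)$ by the K\"unneth formula. It acts nilpotently on every perfect complex. So no nonzero element of $\Ext^*_G(C,C)$ factors through a perfect complex. It follows that $\kappa_p(E)$ is not scalar.

Choose a finite simplicial complex $Y$ with a $(2p+1)$-connected map to $BG$, and let $P$ be its face poset. Pullback to $Y$ is an isomorphism on $H^{2p}$ with any local coefficients, so $\kappa_p(E)$ is not scalar on $Y$. The ring
\[
A_\ZZ=\begin{pmatrix}\ZZ P&E_\ZZ\\0&\ZZ\end{pmatrix}
\]
is free over $\ZZ$ and triangular with diagonal entries $\ZZ$, so it is smooth. By Lemma~\ref{lem:scalar}, its reduction $A$ is not $\pi$-formal.

By Theorem~\ref{thm:sharp}, some $A[P']$ has a bimodule with $h_p<h_1$. Both numbers are multiplicative under external tensor products. So some tensor power $B_\ZZ$ of $A_\ZZ\otimes_\ZZ\ZZ P'$ has a reduction $B$ carrying a bimodule $N$ with $h_p(N)<2^{1-p}\epsilon\,h_1(N)$.

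Regard $N$ as a $B_\ZZ$-bimodule. It is perfect, since $B_\ZZ$ is smooth and $N$ is perfect over $\ZZ$. Its derived reduction $M=k\otimes_\ZZ N$ is an extension of $N$ by $\Sigma N$, so $h_p(M)\leq2^ph_p(N)$. On the other hand $X_1(M)\simeq k\otimes_\ZZ X_1(N)$, so $h_1(M)=2h_1(N)$. Therefore $h_p(M)<\epsilon\,h_1(M)$.
\end{proof}

\end{document}
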